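\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\TRO}{\mathrm{TRO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}[3]{\{#1,#2,#3\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\JCstar}{$JC^*$}
\newcommand{\Cstar}{$C^*$}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[proposition]{Remarks}
\newtheorem{example}[proposition]{Example}

\begin{document}
\title[Reversible \JCstar-triples]{Reversible \JCstar-triples, operator spaces and contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

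\begin{abstract}
We determine when an arbitrary concrete \JCstar-triple is reversible, extending the Bunce--Timoney characterisation of the triples that are reversible in all representations. The natural numerical measure of the failure of reversibility takes only the values $0$, $1/2$, $1$ and $2$, and we compute it in every case. For every \JCstar-triple, universally reversible or not, we show that the natural operator space structures are classified by the operator space ideals of the universal TRO, and that the Shilov boundary is the generated TRO. As an application of reversibility we characterise the \JCstar-triples isometric to ranges of contractive projections on \Cstar-algebras. Not all \JCstar-triples are of this kind.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{concrete \JCstar-triple} is a norm closed subspace of $\BH$ stable under the product $\tp abc=(ab^*c+cb^*a)/2$, and a \emph{\JCstar-triple} is a Banach space linearly isometric to a concrete one. The norm determines this product but does not determine $ab^*c$. One triple $E$ can therefore generate many different ternary rings of operators (TROs) and inherit many different operator space structures. All these TROs are quotients of the universal TRO $T^*(E)$ of Bunce, Feely and Timoney \cite{BFT} (see also \cite{BW}). A principal source of \JCstar-triples is the theorem of Friedman and Russo \cite{FR85} that they include the ranges of all contractive projections on \Cstar-algebras.

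For odd $n$ write $[x_1,\dots,x_n]=x_1x_2^*x_3\cdots x_{n-1}^*x_n$ and
\[
\rev(x_1,\dots,x_n)=[x_1,\dots,x_n]+[x_n,\dots,x_1].
\]
A concrete triple $E$ is \emph{reversible} if it is closed under all the operations $\rev$, and a triple is \emph{universally reversible} if all its concrete triple homomorphic images are reversible. Let us call a Hilbert space of dimension $\geq3$, or a spin factor of dimension $\geq5$, a \emph{large factor}. The main theorem of Bunce and Timoney \cite{BT} says that $E$ is universally reversible exactly when no quotient of $E$ is a large factor. For such $E$ they go on to classify the natural operator space structures, to find their Shilov boundaries, and to observe that $E$ is the range of a contractive projection on a \Cstar-algebra.

Outside the universally reversible class, the results known to us concern Jordan algebras or single factors. Reversibility of Jordan operator algebras, including spin factors, is treated in \cite[\S4]{AHS} and \cite{HOS}. Hilbertian triples, which occur in the work of Arazy and Friedman \cite{AF}, were classified as operator spaces by Neal, Ricard and Russo \cite{NR,NRR}, and Shilov boundaries of Cartan factors were found in \cite{BFT,BTH}. Effros and St{\o}rmer \cite{ES} constructed contractive projections onto spin factors. Here we treat all three questions for arbitrary \JCstar-triples.

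Define the \emph{defect} of a concrete triple $E$ by
\[
\delta(E)=\sup\{\dist(\rev(x_1,\dots,x_5),E): x_i\in E,\ \|x_i\|\leq1\}.
\]
Our first main result (Theorem~\ref{thm:main}) is that $\delta(E)$ is the greatest defect of a large factor onto which $E$ is mapped by a TRO homomorphism. The defects of these factors are computed in \S\ref{sec:factors}. It follows that $\delta(E)\in\{0,1/2,1,2\}$, and that $E$ is reversible if and only if each such factor is a row space, a column space, the intersection of the two, or the space of antisymmetric $3\times3$ or $4\times4$ matrices. The theorem of \cite{BT}, which is used in the proof, is the case of defect zero for the embedding $E\subseteq T^*(E)$ (Corollary~\ref{cor:universal}).

In \S\ref{sec:os} we remove the hypothesis of universal reversibility from the classification of operator space structures and Shilov boundaries (Theorem~\ref{thm:os}). In \S\ref{sec:proj} we find the exact converse of the Friedman--Russo theorem (Theorem~\ref{thm:proj}). For separable $E$ it reads as follows: $E$ is isometric to the range of a contractive projection on a \Cstar-algebra if and only if $E/(I+L)$ is universally reversible for some ideal $I$ with a faithful reversible representation and some ideal $L$ whose Cartan factor representations are all onto Hilbert spaces or spin factors. Example~\ref{ex:one} is a separable unital Jordan algebra failing this condition.

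\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{BFT,BT}. Ideals are norm closed, spin factors have dimension at least three, and $\TRO(E)$ is the closed span of the \emph{words} $[x_1,\dots,x_n]$ with $x_i\in E$. We regard $E$ as a subtriple of $T^*(E)$. A representation (triple homomorphism) $E\to\BH$ and its extension to a TRO homomorphism on $T^*(E)$ are denoted by the same letter. The canonical involution $\Phi$ of $T^*(E)$ is the isometry reversing words. For an ideal $I$ of a concrete triple $E$, $\TRO(I)$ is an ideal of $\TRO(E)$ meeting $E$ in $I$. Inside $T^*(E)$ this ideal is $T^*(I)$, and the quotient is $T^*(E/I)$ \cite[\S3]{BTI}.

\begin{theorem}[Bunce and Timoney]\label{thm:BT}
Let $E$ be a \JCstar-triple.
\begin{enumerate}[(a)]
\item $E$ is universally reversible if and only if it has no large factor as a quotient, and then $E^{**}$ is universally reversible.
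\item A $JW^*$-triple factor that is not large is universally reversible.
\item If $E$ has a separating family of representations onto Hilbert spaces of dimension $\leq2$ and spin factors of dimension $\leq4$, then $E$ is universally reversible.
\item In a spin factor every nonzero tripotent is minimal or unitary, and every nonzero subtriple is a spin factor, a Hilbert space or $\IC\oplus_\infty\IC$.
\end{enumerate}
\end{theorem}

These are \cite[4.7 and 4.16, 4.14, 4.6(a), 4.1]{BT}, respectively.

We call $\rev(x_1,\dots,x_5)$ a \emph{pentad}. Concrete triples $E$ and $F$ are \emph{equivalent} if some TRO isomorphism $\TRO(E)\to\TRO(F)$ carries $E$ onto $F$. A TRO homomorphism $\rho$ on $\TRO(E)$ is contractive and maps the open unit ball of $E$ onto that of $\rho(E)$, so
\begin{equation}\label{eq:mono}
\delta(\rho(E))\leq\delta(E).
\end{equation}

Let $T=\TRO(E)$. For a weak*-closed ideal $M$ of $E^{**}$ let $W(M)$ be the weak*-closure of $\TRO(M)$ in $T^{**}$. Since $E^{**}=M\oplus_\infty M^\perp$, we have $T^{**}=W(M)\oplus_\infty W(M^\perp)$. The projection $p_M$ onto $W(M)$ is a weak*-continuous TRO homomorphism taking $E^{**}$ onto $M$. We write $a_M$ for $p_M(a)$. If $M$ is reflexive, then $p_M(E)=M$ and $p_M(T)=\TRO(M)$.

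We shall use a common model for the \emph{Clifford factors}, by which we mean spin factors and Hilbert spaces of dimension $\geq2$. Let $V$ be a complex Hilbert space of dimension $\geq3$ with a conjugation $x\mapsto x^*$, and put $(x,y)=\ip x{y^*}$. The Clifford \Cstar-algebra $\Cl(V)$ is generated by $V$, with this involution, subject to $xy+yx=2(x,y)$. It has a faithful trace for whose norm $\|\cdot\|_2$ the ordered products of members of a real (that is, self-adjoint) orthonormal basis of $V$ are orthonormal. The subspace $V$ is the general spin factor, with
\begin{equation}\label{eq:triple}
\tp xyz=\ip xyz+\ip zyx-(x,z)y^*.
\end{equation}
Taking the inner product with $y'$ gives
\begin{equation}\label{eq:scalar}
(x,z)\overline{(y,y')}=\ip xy\ip z{y'}+\ip zy\ip x{y'}-\ip{\tp xyz}{y'}.
\end{equation}
A Hilbert space $C$ is realised inside $V=C\oplus\overline C$, the conjugation exchanging the summands. Then $(\cdot,\cdot)$ vanishes on $C$, and $C$ is the space of creation operators in the CAR algebra. In both cases
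\[
T^*(C)=\TRO(C)\subseteq\Cl(V)
\]
by \cite[Proposition 3.7 and \S5]{BFT}. (For $C=V$ this TRO is the odd part of $\Cl(V)$. Multiplication by a real unit vector $e$ takes it to the even part, which is the universal \Cstar-algebra of the unital \JCstar-algebra $Ve$.) A minimal tripotent $u$ of $C$ has $\ip uu=1/2$, and orthogonal tripotents have inner product zero. Each element of $C$ is a combination of at most two orthogonal minimal tripotents, so $\ip\cdot\cdot$ is intrinsic to $C$.

Let $P_C$ be the restriction to $T^*(C)$ of the $\|\cdot\|_2$-orthogonal projection onto $V$. Its contractivity is due to Effros and St{\o}rmer \cite{ES}.

\begin{lemma}\label{lem:wick}
$P_C$ is a contractive projection of $T^*(C)$ onto $C$. For each odd $n$ there is a formula, independent of $C$, expressing $P_C[x_1,\dots,x_n]$ as a combination of the elements $x_i$ and $\tp{x_i}{x_j}{x_k}$ with coefficients that are polynomials in the inner products of these elements.
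\end{lemma}

\begin{proof}
After multiplication by $e$, the projection becomes the orthogonal projection $P$ of the even part onto $Ve$. If $a\geq0$, the negative part $b$ of the self-adjoint element $Pa$ lies in $Ve$, and $-\|b\|_2^2=\ip{Pa}b=\ip ab\geq0$. So $P$ is positive and unital, hence contractive.

By Wick's formula, $P_C(x_1x_2^*\cdots x_n)$ is a signed sum of terms in which one letter is retained and the others are paired by $(\cdot,\cdot)$. Pairing an unstarred letter with a starred one gives an inner product. If the retained letter is unstarred, there are equally many pairings of the kinds $(x_i,x_j)$ and $\overline{(x_k,x_l)}$, and we use \eqref{eq:scalar}. Otherwise there is one extra pairing of the first kind, which we combine with the retained letter by \eqref{eq:triple}. The formula also shows that the range is $C$.
\end{proof}

For $x_1,\dots,x_5\in C$ let
\[
w=w(x_1,\dots,x_5)=x_1\wedge x_2^*\wedge x_3\wedge x_4^*\wedge x_5
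\]
be the antisymmetrised product in $\Cl(V)$, that is, the component of degree five of $[x_1,\dots,x_5]$. Reversal of products acts in degrees $1,3,5$ with signs $+,-,+$. Hence
\begin{equation}\label{eq:w}
a=P_C(a)+2w\qquad\text{for } a=\rev(x_1,\dots,x_5).
\end{equation}
In particular $w\in T^*(C)$, and $\delta(\rho(C))$ is the supremum of the numbers $\dist(\rho(2w),\rho(C))$ for $\|x_i\|\leq1$.

\section{Reversibility for Hilbert spaces and spin factors}\label{sec:factors}

In this section we compute the defect of every concrete large factor. We first note that the defect detects reversibility. The argument is the triple version of Cohn's argument for tetrads \cite{Cohn}; for the algebraic theory see \cite{DA}.

\begin{lemma}\label{lem:cohn}
A concrete \JCstar-triple $E$ is reversible if and only if $\delta(E)=0$.
\end{lemma}

\begin{proof}
Suppose that $n\geq7$ is odd and that $E$ is closed under $\rev$ in all smaller odd lengths. If we add to $a=\rev(x_1,\dots,x_n)$ the element obtained by exchanging $x_i$ and $x_{i+2}$, we get a value of $\rev$ of length $n-2$ with an entry $2\tp{x_i}{x_{i+1}}{x_{i+2}}$. So such an exchange changes the sign of $a$ modulo $E$. Four exchanges reverse the order of $x_1,\dots,x_5$. Therefore
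\[
2a\equiv\rev(\rev(x_1,\dots,x_5),x_6,\dots,x_n)\equiv0\pmod E.
\]
By induction $\delta(E)=0$ implies reversibility. The converse is trivial.
\end{proof}

Let $V$ be a spin factor. For real unit vectors $e,f$ the isometry
\begin{equation}\label{eq:gamma}
\gamma_{e,f}(a)=efafe=\tp e{\tp faf}e
\end{equation}
of $T^*(V)$ preserves $V$ and every ideal. If $\ip ef=0$, it changes the signs of $e$ and $f$ and fixes the vectors orthogonal to them. Let $e_1,\dots,e_5$ be real and orthonormal. We shall use the following observation twice.

\smallskip
\noindent$(*)$ \emph{If $\dim V\neq6$ and $x\in V$, there is a finite group generated by maps \eqref{eq:gamma} which fixes $e_1\cdots e_5$ and over which $x$ averages to zero.}
\smallskip

\noindent Indeed, take the $\gamma_{e_i,e_j}$ with $i<j\leq5$. If $\dim V\geq7$, add $\gamma_{e_6,e_7}$, where $e_1,\dots,e_7$ are real and orthonormal and their span contains $x$.

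If $\dim V=6$, the symmetry $\chi=ie_1\cdots e_6$ is central in the even part $M_4\oplus M_4$ of $\Cl(V)$. The proper nonzero quotients of $T^*(V)$ are given by $\rho_\pm(a)=a(1\pm\chi)/2$. Right multiplication by $\chi$ takes degree five to degree one. So $\theta=w\chi$ belongs to $V$, and
\begin{equation}\label{eq:theta}
\rho_\pm(w)=\pm\rho_\pm(\theta).
\end{equation}
A reflection of $V$ exchanges $\chi$ and $-\chi$, so $\rho_+(V)$ and $\rho_-(V)$ are equivalent. Write $A_n$ for the antisymmetric $n\times n$ matrices. As $A_4$ is a six dimensional spin factor inside $M_4$, it is equivalent to both.

The cases of defect zero in the next statement are classical \cite[\S6.2]{HOS}.

\begin{proposition}\label{prop:spin}
A concrete spin factor of dimension $\geq5$ has defect $0$ if it is equivalent to $A_4$, and defect $2$ otherwise.
\end{proposition}

\begin{proof}
Let the factor be $\rho(V)$ and let $w=e_1\cdots e_5$. As $w$ is unitary, $\|\rho(w)\|=1$. If $\dim V\neq6$, then $(*)$ gives $\|\rho(w-x)\|\geq1$ for all $x\in V$, so the defect has its largest possible value $2$. If $\dim V=6$ and $\rho$ is injective on $T^*(V)$, then
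\[
\|w-x\|=\max(\|\theta-x\|,\|\theta+x\|)\geq\|\theta\|=1,
\]
with the same conclusion. In the remaining case \eqref{eq:theta} gives defect $0$.
\end{proof}

Now let $C$ be a Hilbert space. Orthonormality of vectors $u_i\in C$ will refer to the operator norm, so that $u_iu_j^*+u_j^*u_i=\delta_{ij}$. The elements $\varepsilon_i=u_i^*u_i-u_iu_i^*$ are commuting symmetries. If $\dim C=n<\infty$, then
\[
T^*(C)=\bigoplus_{k=0}^{n-1}\mathcal B(\Lambda^kC,\Lambda^{k+1}C),
\]
with $C$ acting by exterior multiplication \cite[\S5]{BFT}. A concrete copy of $C$ is thus described by the nonempty set $\Sigma\subseteq\{0,\dots,n-1\}$ of \emph{levels} $k$ that survive in the TRO it generates. The sets $\{0\}$, $\{n-1\}$ and $\{0,n-1\}$ give column space, row space and their \emph{intersection} $\{x\oplus x^t:x\text{ a column}\}$. For $n=3$ the set $\{1\}$ gives $A_3$. The unitary group of $C$ acts by TRO automorphisms on each level.

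In a Hilbert space of any dimension put
\begin{equation}\label{eq:det}
\theta=\theta(x_1,\dots,x_5)=\det\begin{pmatrix}
x_1&x_3&x_5\\ \ip{x_1}{x_2}&\ip{x_3}{x_2}&\ip{x_5}{x_2}\\
\ip{x_1}{x_4}&\ip{x_3}{x_4}&\ip{x_5}{x_4}\end{pmatrix}\in C.
\end{equation}
Let $\rho_+$ be the column representation and, when $n=3$, let $\rho_-$ be the representation on level $1$.

\begin{proposition}\label{prop:hilbert}
Formula \eqref{eq:theta} holds with these definitions. A concrete Hilbert space $C$ of dimension $n$, $3\leq n<\infty$, with set of levels $\Sigma$ has
\[
\delta(C)=\begin{cases}
0&\text{if $\Sigma\subseteq\{0,n-1\}$, or if $n=3$ and $\Sigma=\{1\}$},\\
1/2&\text{if $n=3$ and $\{1\}\subsetneq\Sigma$},\\
2&\text{if $\Sigma$ contains a level $k$ with $2\leq k\leq n-3$},\\
1&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Both $w$ and $\theta$ are alternating in $x_1,x_3,x_5$ and in $x_2,x_4$. Let $\|x_i\|\leq1$. By Gram--Schmidt and the singular value decomposition we may assume, at the cost of a common scalar of modulus at most $1$, that
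\[
(x_1,\dots,x_5)=(u_1,y_2,u_2,y_3,u_3),\qquad y_j=c_ju_j+s_ju_j'.
\]
Here $c_j,s_j\geq0$, $c_j^2+s_j^2=1$, and $u_1,u_2,u_3$ together with those $u_j'$ for which $s_j\neq0$ are orthonormal. Then $2\theta=c_2c_3u_1/2$ and
\[
2w=\tfrac12u_1b_2b_3,\qquad b_j=y_j^*u_j-u_jy_j^*=c_j\varepsilon_j+2s_ju_j'^*u_j.
\]
Extend these vectors to an orthonormal basis, and use the corresponding basis of $\Lambda C$, in which each mode is occupied or vacant. If $s_j=0$ then $b_j=\varepsilon_j$. Otherwise $b_j$ acts as $c_j$ when $u_j,u_j'$ are both vacant and as $-c_j$ when both are occupied. When exactly one is occupied it acts by a triangular $2\times2$ matrix with diagonal $c_j,-c_j$ and corner $\pm2s_j$, which has norm $1+s_j\leq2$.

The operator $w$ vanishes unless $u_1$ is vacant. On levels $0$ and $n-1$ the other modes are then all vacant or all occupied, so $w=\theta$ there. If $n=3$, then $s_2=s_3=0$ and $2w=u_1\varepsilon_2\varepsilon_3/2$, so $w=-\theta$ on level $1$. This proves \eqref{eq:theta}, also for $\rho_+$ in infinite dimensions since only five vectors are involved. It also proves the first two cases of the formula, because the minimum over $x$ of $\max_\pm\|x\pm u_1/2\|$ is $1/2$.

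Let $n\geq4$. The norm of $2w$ can exceed $1$ on level $k$ only if $s_2s_3\neq0$ and some basis vector of $\Lambda^kC$ has $u_1$ vacant and exactly one mode of each pair $u_j,u_j'$ occupied. This forces $2\leq k\leq n-3$, which gives the upper bounds. For the lower bounds consider, for orthonormal $u_i$,
\begin{align*}
2w(u_1,u_4,u_2,u_3,u_3)&=u_1u_4^*u_2\varepsilon_3,\\
2w(u_1,u_4,u_2,u_5,u_3)&=2u_1u_4^*u_2u_5^*u_3\qquad(n\geq5).
\end{align*}
The first has norm $1$ on the levels $1\leq k\leq n-2$, and the second has norm $2$ on the levels $2\leq k\leq n-3$. Each is an eigenvector of the group of diagonal unitaries, for a character not occurring in $C$. Averaging against that character shows that its distance from $C$ equals its norm.
\end{proof}

\begin{corollary}\label{cor:list}
The defect of a concrete Hilbert space is the greatest defect of a finite dimensional subspace. A concrete large factor is reversible if and only if it is equivalent to a row space, a column space, their intersection, $A_3$ or $A_4$.
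\end{corollary}

\begin{proof}
Let $D\subseteq D'$ be finite dimensional subspaces of a concrete Hilbert space $C$, and let $a\in\TRO(D)$. Averaging with the reflection of $D'$ in $D$ gives $\dist(a,D')=\dist(a,D)$. Thus $\dist(a,C)=\dist(a,D)$, which proves the first assertion. If $C$ is infinite dimensional and reversible, each subspace of finite dimension $\geq4$ is therefore a row space, a column space or their intersection. These three types pass to subspaces, so the type is constant, and $C$ has the same type by passage to the inductive limit. The rest follows from Lemma~\ref{lem:cohn} and the two propositions.
\end{proof}

\section{Characterising Reversibility}\label{sec:main}

We pass from factors to arbitrary triples by a distance formula. Its proof uses the extreme point method of de Branges \cite{dB}.

\begin{lemma}\label{lem:local}
Let $E$ be a concrete \JCstar-triple and let $a\in\TRO(E)\setminus E$. There is a weak*-closed ideal $M$ of $E^{**}$ which is a factor and satisfies $\dist(a,E)=\dist(a_M,M)$.
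\end{lemma}

\begin{proof}
Put $T=\TRO(E)$ and let $E^\circ\subseteq T^*$ be the annihilator of $E$. Choose an extreme point $f$ of the unit ball of $E^\circ$ with $f(a)=\dist(a,E)$. For each weak*-closed ideal $N$ of $E^{**}$, the functionals $fp_N$ and $fp_{N^\perp}$ lie in $E^\circ$, have sum $f$, and have norms with sum $1$. By extremality one of them is zero.

The ideals $N$ with $fp_N=0$ form an upward directed family, since $N+N'=N\oplus_\infty(N'\cap N^\perp)$. Let $N_0$ be the weak*-closure of their union. By separate weak*-continuity of the product, $f$ vanishes on $W(N_0)$. Put $M=N_0^\perp$, so that $f=fp_M$. If $M$ were the sum of two nonzero orthogonal weak*-closed ideals, the first paragraph would place one of them in $N_0$. So $M$ is a factor. Finally $f$ annihilates $M$, whence
\[
\dist(a,E)=f(a_M)\leq\dist(a_M,M)\leq\dist(a,E).\qedhere
\]
\end{proof}

By a \emph{large image} of a concrete triple $E$ we mean a large factor of the form $\rho(E)$, where $\rho$ is a TRO homomorphism on $\TRO(E)$.

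\begin{theorem}\label{thm:main}
Let $E$ be a concrete \JCstar-triple. Then $\delta(E)$ is the greatest defect of a large image of $E$, and is zero if there is no such image. In particular
\[
\delta(E)\in\{0,\tfrac12,1,2\},
\]
and the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is reversible.
\item $\delta(E)<1/2$.
\item Every large image of $E$ is equivalent to a row space, a column space, their intersection, $A_3$ or $A_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\ref{sec:factors} the defects of large images lie in the stated finite set. Let $d$ be the greatest, or $0$ if there are none. By \eqref{eq:mono}, $d\leq\delta(E)$. Let $a\notin E$ be a pentad of elements of the unit ball, and take $M$ as in Lemma~\ref{lem:local}. Then $a_M$ is a pentad of elements of the unit ball of $M$, and it lies outside $M$. By Theorem~\ref{thm:BT}(b), $M$ is large. Being reflexive, $M=p_M(E)$ is a large image of $E$. Hence $\dist(a,E)\leq\delta(M)\leq d$. The equivalences now follow from Lemma~\ref{lem:cohn} and Corollary~\ref{cor:list}.
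\end{proof}

All four values occur, so the constant in (b) is best possible. For the universal embedding the defect is read off from dimensions.

\begin{corollary}\label{cor:universal}
The defect of $E$ in $T^*(E)$ is $0$ if no quotient of $E$ is a large factor. Otherwise it is $1/2$, $1$ or $2$ according as the supremum of the dimensions of such quotients is $3$, $4$ or at least $5$.
\end{corollary}

\begin{proof}
If a large factor $C$ is a quotient of $E$, then $C\subseteq T^*(C)$ is a large image, and by \eqref{eq:mono} no copy of $C$ has greater defect. Apply the results of \S\ref{sec:factors}, with all levels present in the Hilbert space case.
\end{proof}

The gap also makes reversibility stable under perturbation.

\begin{corollary}
Let $E$ and $F$ be \JCstar-subtriples of $\BH$ whose unit balls are at Hausdorff distance less than $1/24$. If $F$ is reversible, so is $E$.
\end{corollary}

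\begin{proof}
Let the distance be less than $\eta<1/24$. A pentad of contractions in $E$ is within $10\eta$ of a pentad of contractions in $F$. The latter is an element of $F$ of norm at most $2$, so is within $2\eta$ of $E$. Thus $\delta(E)\leq12\eta<1/2$.
\end{proof}

\section{$JC$-operator spaces}\label{sec:os}

An \emph{operator space ideal} of $T^*(E)$ is an ideal $\mathcal I$ with $\mathcal I\cap E=\{0\}$, and $E_{\mathcal I}$ denotes $E$ with the matrix norms of $T^*(E)/\mathcal I$. By the universal property these exhaust the \emph{$JC$-operator space structures} of $E$, those induced by its faithful representations. We show that distinct ideals always give distinct structures. The proof is a dilation argument in the spirit of Arveson's treatment of generating sets of isometries \cite[Theorem 3.3]{Ar}.

\begin{proposition}\label{prop:extend}
Let $E\subseteq\BH$ be a \JCstar-subtriple. Every completely contractive triple homomorphism $\pi\colon E\to\mathcal B(K)$ extends to a TRO homomorphism on $\TRO(E)$.
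\end{proposition}

\begin{proof}
We may assume $\pi\neq0$. By the extension and factorisation theorems for complete contractions \cite[Theorems 8.2 and 8.4]{Pa}, there are a *-representation $\sigma$ of $\BH$ and isometries $U,W$ with $\pi(x)=U^*\sigma(x)W$ for $x\in E$. Extend $\pi$ and $\sigma|_E$ to weak*-continuous triple homomorphisms on $E^{**}$. The factorisation persists. Consider the sesquilinear map
\[
B(x,y)=\bigl(\sigma(x)W-U\pi(x)\bigr)\pi(y)^*\qquad(x,y\in E^{**}).
\]
If $u$ is a tripotent and $\xi$ is in the range of $\pi(u)^*$, then
\[
\|\xi\|=\|U^*\sigma(u)W\xi\|\leq\|\sigma(u)W\xi\|\leq\|\xi\|.
\]
So $\sigma(u)W\xi$ is in the range of $U$ and equals $U\pi(u)\xi$. Thus $B(u,u)=0$. For orthogonal tripotents $u,v$ we apply this to $u+v$ and $u+iv$ to get $B(u,v)=0$. Combinations of orthogonal tripotents are norm dense in $E^{**}$, so $B(x,x)=0$ for all $x$, and $B=0$ by polarisation. The same argument for adjoints gives $\sigma(y)^*U\pi(x)=W\pi(y)^*\pi(x)$.

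Let $q$ be the projection onto the closed span of $\pi(E)^*K$. We have shown that $\sigma(x)Wq=U\pi(x)$. Using the two identities alternately gives
\[
\sigma([x_1,\dots,x_n])Wq=U[\pi(x_1),\dots,\pi(x_n)]\qquad(x_i\in E).
\]
Hence $a\mapsto U^*\sigma(a)Wq$ is the required extension.
\end{proof}

For universally reversible $E$, the bijection in (a), and parts (b) and (c), of the following are \cite[Theorem 5.10 and Corollary 5.11]{BT}.

\begin{theorem}\label{thm:os}
Let $E$ be any \JCstar-triple.
\begin{enumerate}[(a)]
\item For operator space ideals $\mathcal I,\mathcal J$ of $T^*(E)$, the identity $E_{\mathcal I}\to E_{\mathcal J}$ is completely contractive if and only if $\mathcal I\subseteq\mathcal J$. Hence $\mathcal I\mapsto E_{\mathcal I}$ is a bijection onto the $JC$-operator space structures of $E$.
\item If $E$ is concrete, each complete isometry of $E$ onto a concrete triple $F$ extends to a TRO isomorphism $\TRO(E)\to\TRO(F)$.
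\item If $E$ is concrete, its Shilov boundary (triple envelope) is $\TRO(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:extend} the identity is completely contractive exactly when it extends to a TRO homomorphism $T^*(E)/\mathcal I\to T^*(E)/\mathcal J$. This means $\mathcal I\subseteq\mathcal J$.

(b) A surjective isometry is a triple isomorphism. Apply Proposition~\ref{prop:extend} to it and to its inverse.

(c) The triple envelope is a quotient of $\TRO(E)$ by a TRO homomorphism that is completely isometric on $E$ \cite[\S8.3]{BL}. By (b) this homomorphism is injective.
\end{proof}

\begin{remarks}
In Theorem~\ref{thm:main} we may now read `completely isometric' for `equivalent', and take large images under completely contractive triple homomorphisms.

By (a), $E$ has a unique $JC$-operator space structure exactly when $T^*(E)$ has no nonzero operator space ideal. The further criterion of \cite[Theorem 5.12]{BT}, absence of ideals isometric to nonabelian TROs, does need its hypothesis. The six dimensional spin factor has no such ideal but has three structures.
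\end{remarks}

\section{Contractive projections}\label{sec:proj}

We now determine which \JCstar-triples are ranges of contractive projections on \Cstar-algebras. Call $E$ \emph{complemented} if there is a contractive projection of $T^*(E)$ onto $E$. We use two results of Friedman and Russo about a contractive projection $Q$ on a \JCstar-triple. Its range is a \JCstar-triple with product $Q\tp xyz$ \cite[Theorem 2]{FR85}. For $x,y$ in the range and any $a$ \cite[Corollary 1]{FR84},
\begin{equation}\label{eq:CE}
Q\tp xya=Q\tp xy{Qa},\qquad Q\tp xay=Q\tp x{Qa}y.
\end{equation}
The compression to support projections in the next proof is also their idea.

\begin{proposition}\label{prop:compl}
$E$ is linearly isometric to the range of a contractive projection on a \Cstar-algebra if and only if $E$ is complemented.
\end{proposition}

\begin{proof}
A TRO is a corner of its linking \Cstar-algebra, which gives one implication. Conversely let $Q$ be a contractive projection on a \Cstar-algebra $A$ with range $R$ isometric to $E$. Extend $Q$ to $A^{**}$, acting in the universal representation. Consider all pairs of unit vectors $\xi,\eta$ for which the functional $f(a)=\ip{a\xi}\eta$ has norm one and satisfies $f=fQ$. Every normal functional with these two properties arises so. Let $r$ and $l$ be the projections onto the closed spans of the vectors $\xi$ and $\eta$, respectively. They commute with the unitaries of the commutant, so lie in $A^{**}$, and $Q(a)=Q(lar)$ for all $a\in A^{**}$.

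Given such a pair, choose a contraction $e\in Q(A^{**})$ with $f(e)=1$. Then $e\xi=\eta$ and $e^*\eta=\xi$, so
\begin{equation}\label{eq:form}
2f\tp abe=\ip{b^*\eta}{a^*\eta}+\ip{a\xi}{b\xi}.
\end{equation}
Let $x\in R$. For $b=(1-l)x$ and for $b=x(1-r)$ we have $Qb=0$, so $f\tp xbe=0$ by \eqref{eq:CE}. By \eqref{eq:form}, $(1-l)x\xi=0$ and $(1-r)x^*\eta=0$. Hence $lx=xr$, and $j(a)=lar$ is a TRO homomorphism on $\TRO(R)\subseteq A$.

Put $c=xx^*x$ and $y=Qc$. The identity $\tp cce=\tp{\tp xxc}xe$ holds in $A^{**}$, and its counterpart holds in the \JCstar-triple $Q(A^{**})$. With \eqref{eq:CE} this gives
\[
Q\tp cce=Q\tp yye=Q\tp cye=Q\tp yce.
\]
So $f\tp{c-y}{c-y}e=0$, and $j(c)=j(y)$ by \eqref{eq:form}. By polarisation $j|_R$ is a triple homomorphism. The composite $E\to R\to j(R)$ therefore extends to a TRO homomorphism $T^*(E)\to j(\TRO(R))$. Since $Q(j(a))=Q(a)\in R$ for $a\in A$, following this by $Q$ and the isometry $R\to E$ gives a contractive projection onto $E$.
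\end{proof}

\begin{lemma}\label{lem:perm}
\begin{enumerate}[(a)]
\item If $Q$ is a contractive projection of $T^*(E)$ onto $E$, then $Q^{**}$ commutes with every $p_M$. In particular, ideals of a complemented triple are complemented.
\item A triple with a faithful reversible representation is complemented.
\item If $K$ is a complemented ideal of $E$ and $E/K$ is universally reversible, then $E$ is complemented.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi\in E^*$ vanish on $M^\perp$ and put $f=\varphi Q^{**}$. Then $fp_M$ extends $\varphi$, while $\|fp_M\|+\|fp_{M^\perp}\|=\|f\|=\|\varphi\|$. So $fp_{M^\perp}=0$. Thus $p_MQ^{**}p_{M^\perp}=0$, and likewise with $M$ and $M^\perp$ exchanged. For an ideal $I$ it follows that $Q(T^*(I))\subseteq I^{**}\cap E=I$.

(b) Put $S=(\mathrm{id}+\Phi)/2$. If $\rho$ is such a representation, then $\rho S$ maps $T^*(E)$ into $\rho(E)$, and we use $(\rho|_E)^{-1}\rho S$.

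(c) Let $Q_K$ be a projection for $K$, put $M=K^{**}$, and define the contraction $Q(a)=Q_K^{**}((Sa)_M)+(Sa)_{M^\perp}$. It fixes $E$. As $E/K$ is universally reversible, $Sa=x+b$ with $x\in E$ and $b\in T^*(K)$. Then $Q(a)=x+Q_K(b)\in E$.
\end{proof}

Let $X(E)$ be the set of weak*-closed ideals $C$ of $E^{**}$ that are Cartan factors. The maps $x\mapsto x_C$ give all Cartan factor representations of $E$, and $\|x\|=\sup_C\|x_C\|$ \cite{FRgn}. We give $X(E)$ the hull-kernel topology. Its open sets are the sets $X(I)=\{C:p_C(I)\neq0\}$ for ideals $I$. The complement of $X(I)$ is $X(E/I)$, and $x\in I$ exactly when $x_C=0$ on that complement. We say $E$ is of \emph{Clifford type} if $X(E)$ consists of Hilbert spaces and spin factors.

Ideals of $E$ are the same as $M$-ideals \cite{BaT}. The Dauns--Hofmann theorem of Alfsen and Effros (see \cite[\S I.3]{HWW}) therefore takes the following form: \emph{for a bounded continuous function $\lambda$ on $X(E)$ and $x\in E$ there is $\lambda x\in E$ with $(\lambda x)_C=\lambda(C)x_C$ for all $C$.}

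From now on the maps $p_M$ refer to $T=T^*(E)$. Let $Y(E)$ be the set of Clifford factors in $X(E)$. For $C\in Y(E)$ the TRO generated by $C$ in $T^{**}$ is $T^*(C)$. Indeed, the homomorphism $E\to C\subseteq T^*(C)$ extends to $T$, and its bidual map is the identity on $C$.

\begin{lemma}\label{lem:cont}
Let $E$ have no one dimensional representation.
\begin{enumerate}[(a)]
\item $Y(E)$ is closed, and $C\mapsto\ip{x_C}{y_C}$ is continuous on $Y(E)$ for $x,y\in E$.
\item For each $a\in T^*(E)$ there is $d\in E$ with $d_C=P_C(a_C)$ for all $C\in Y(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\omega$ be an ultrafilter on $Y(E)$ converging to $C_0\in X(E)$. Each $Z\in\omega$ has $C_0$ in its closure, so $\|x_{C_0}\|\leq\sup_{C\in Z}\|x_C\|$. Hence $\|x_{C_0}\|\leq\lim_\omega\|x_C\|$.

Each $C\in Y(E)$ lies in its model spin factor. The ultraproduct $V_\omega$ of these is a spin factor, with the limit inner product, by \eqref{eq:triple}. The image $F$ of $E$ in $V_\omega$ maps homomorphically onto a weak*-dense subtriple of $C_0$, by the inequality above. Since $F$ has no one dimensional representation, it is a Clifford factor by Theorem~\ref{thm:BT}(d). So $F$ is simple and reflexive, the map $F\to C_0$ is an isomorphism, and $C_0\in Y(E)$. A minimal tripotent of $F$ is not unitary in $V_\omega$, so is minimal there. The intrinsic inner product of $F$ is therefore that of $V_\omega$. This says that $\ip{x_{C_0}}{y_{C_0}}=\lim_\omega\ip{x_C}{y_C}$.

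(b) By (a), $Y(E)=X(E/J)$ for an ideal $J$. When $a$ is a word, apply Lemma~\ref{lem:wick}, part (a) and the Dauns--Hofmann theorem in $E/J$. The general case follows because the $P_C$ are contractive and $E/J$ is closed in the $\ell_\infty$-sum of the $C\in Y(E)$.
\end{proof}

\begin{proposition}\label{prop:cliff}
Every \JCstar-triple of Clifford type is complemented.
\end{proposition}

\begin{proof}
Let $E_1$ be the intersection of the kernels of the one dimensional representations of $E$. Then $E_1$ has no such representation and $E/E_1$ is universally reversible. By Lemma~\ref{lem:perm}(c) we may assume $E=E_1$. Then $X(E)=Y(E)$, and the map $a\mapsto d$ of Lemma~\ref{lem:cont}(b) is a contractive projection.
\end{proof}

We now have two sources of complemented triples. To see that they account for all, we study how a contractive projection onto a large factor acts on pentads. Recall the element $\theta$ and the representations $\rho_\pm$ of \S\ref{sec:factors}. In a spin factor of dimension other than six put $\theta=0$.

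\begin{lemma}\label{lem:fibre}
Let $C$ be a large factor and $Q$ a contractive projection of $T^*(C)$ onto $C$. There is $t\in[-1,1]$ with $Q(w)=t\theta$ for all $x_1,\dots,x_5\in C$, where we take $t=0$ for spin factors of dimension other than six. Moreover:
\begin{enumerate}[(a)]
\item if $|t|>1/2$, there is a faithful representation $\rho$ of $C$ such that $\rho(w)=\rho(Qw)/|t|$ for all $x_1,\dots,x_5$;
\item if some ideal of $T^*(C)$ is annihilated by $Q$ and contains all the elements $w-Qw$, then $|t|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a spin factor. By \eqref{eq:CE}, $Q$ commutes with the maps \eqref{eq:gamma}. If $\dim C\neq6$, then $(*)$ applied to $x=Q(e_1\cdots e_5)$ gives $x=0$, so $Qw=0$ always. In this case the ideal in (b) cannot exist, since it would contain the unitary $e_1\cdots e_5$ and so be all of $T^*(C)$.

If $\dim C=6$, then $Q(e_6\chi)$ is fixed by $\gamma_{e_i,e_j}$ for $i<j\leq5$, so equals $te_6$ for some $t$. The formula $Q(e_6b)=\varphi(b)e_6$ defines a unital contractive functional, hence a state, on the span of $1$ and $\chi$. Thus $t=\varphi(\chi)\in[-1,1]$. Conjugations by the elements $ef$ fix $\chi$ and act transitively on real unit vectors. So $Q(x\chi)=tx$ for all $x\in C$, and $Qw=t\theta$.

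Let $C$ be a Hilbert space. For a unit vector $u$ we have $2\tp uua=a+uu^*a-auu^*$. By \eqref{eq:CE} and exponentiation, $Q$ commutes with the automorphisms induced by multiplying $u$ by a phase and fixing the vectors orthogonal to $u$. Fix an orthonormal basis $(u_i)$. Then $Q$ commutes with changes of phase of basis vectors and with their transpositions. When the $x_i$ are basis vectors, a nonzero $w$ is an eigenvector for the changes of phase. Its character occurs in $C$ only when $x_2,x_4$ are among $x_1,x_3,x_5$, and otherwise $Qw=0=\theta$. Up to sign and relabelling, the remaining case is
\[
w=\tfrac14u_1\varepsilon_2\varepsilon_3,\qquad\theta=\tfrac14u_1.
\]
For $b$ in the unital \Cstar-algebra generated by the $\varepsilon_j$, $j\neq1$, the element $u_1b$ has the character of $u_1$. So $Q(u_1b)=\varphi(b)u_1$ for a state $\varphi$. By symmetry $\varphi(\varepsilon_j\varepsilon_k)$ has one value $t\in[-1,1]$ for all $j\neq k$, and $Qw=t\theta$ in general by linearity and continuity. If $\dim C\geq4$, then
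\[
0\leq\varphi\bigl((\varepsilon_2+\varepsilon_3+\varepsilon_4)^2\bigr)=3+6t.
\]
Thus $t<-1/2$ is possible only when $\rho_-$ is defined. Part (a) follows from \eqref{eq:theta}, with $\rho=\rho_\pm$ according to the sign of $t$.

For (b) in the two remaining cases, put $(x,s)=(e_6,\chi)$ or $(u_1,\varepsilon_2\varepsilon_3)$. The ideal contains $x(s-t)$ and is stable under right multiplication by $s$, so it contains $x(1-ts)$. Applying $Q$ gives $1-t^2=0$.
\end{proof}

\begin{theorem}\label{thm:proj}
The following are equivalent for a \JCstar-triple $E$.
\begin{enumerate}[(a)]
\item $E$ is linearly isometric to the range of a contractive projection on a \Cstar-algebra.
\item There is a contractive projection of $T^*(E)$ onto $E$.
\item There are an ideal $K$, with $E/K$ universally reversible, and a continuous function $\lambda\colon X(K)\to[0,1]$ with the following property. If $I$ and $L$ are the ideals of $K$ with $X(I)=\{\lambda>0\}$ and $X(L)=\{\lambda<1\}$, then $I$ has a faithful reversible representation and $L$ is of Clifford type.
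\end{enumerate}
These conditions imply the next, and are equivalent to it if $E$ is separable.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item $E$ has an ideal $I$ with a faithful reversible representation and an ideal $L$ of Clifford type such that $E/(I+L)$ is universally reversible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b) is Proposition~\ref{prop:compl}, and (c) $\Rightarrow$ (d) holds since $I+L=K$.

(c) $\Rightarrow$ (b). By Lemma~\ref{lem:perm}(c) we may assume $E=K$. Lemma~\ref{lem:perm}(b) and Proposition~\ref{prop:cliff} provide contractive projections $Q_I$ and $Q_L$ for $I$ and $L$. Define a contraction $Q$ from $T^*(E)$ to the $\ell_\infty$-sum of the $C\in X(E)$ by
\[
Q(a)_C=\lambda(C)Q_I^{**}(a_C)+(1-\lambda(C))Q_L^{**}(a_C),
\]
omitting a term when its coefficient is zero. This makes sense by Lemma~\ref{lem:perm}(a). Regard $E$ as a closed subspace of that sum. Then $Q$ fixes $E$, and
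\[
Q[x_1,\dots,x_n]=Q_I[\lambda x_1,x_2,\dots,x_n]+Q_L[(1-\lambda)x_1,x_2,\dots,x_n]\in E.
\]
So the range of $Q$ is $E$.

(b) $\Rightarrow$ (c). Let $K$ be the intersection of the kernels of the representations onto Hilbert spaces of dimension $\leq2$ and spin factors of dimension $\leq4$. Then $E/K$ is universally reversible by Theorem~\ref{thm:BT}(c), and $K$ is complemented. So we may assume $E=K$. The closed set $Y=Y(E)$ now consists of large factors. Let $Q$ be a contractive projection of $T=T^*(E)$ onto $E$. By Lemma~\ref{lem:perm}(a), for $C\in Y$ it induces a contractive projection $Q_C$ of $T^*(C)$ onto $C$ with $Q(a)_C=Q_C(a_C)$. Let $t_C$ be the number given by Lemma~\ref{lem:fibre} and put $\kappa(C)=|t_C|$.

Given $x_1,\dots,x_5\in E$, let $a\in T$ be their pentad, and let $w_C,\theta_C$ be formed from the $(x_i)_C$. With $d$ as in Lemma~\ref{lem:cont}(b), the element $z=(Qa-d)/2$ of $E$ satisfies, by \eqref{eq:w},
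\begin{equation}\label{eq:z}
z_C=Q_C(w_C)=t_C\theta_C\qquad(C\in Y).
\end{equation}

\emph{Step 1: $\kappa$ is continuous on $Y$.} Put $g(C)=\|z_C\|_2^2$ and $g_2(C)=\|w_C\|_2^2$. Let $g_1(C)$ be the squared $\|\cdot\|_2$-norm of the determinant \eqref{eq:det}, formed in $C$ whether or not $C$ is a Hilbert space. By Lemma~\ref{lem:cont}(a), $g$ and $g_1$ are continuous. The function $g_2$ is the Gram determinant of $x_1,x_2^*,x_3,x_4^*,x_5$ at $C$. Each of its terms contains as many factors $(x_i,x_j)$ as conjugates of such factors, so $g_2$ is continuous by \eqref{eq:scalar}. By \eqref{eq:z}, $g=\kappa^2g_1$ at Hilbert spaces and $g=\kappa^2g_2$ at spin factors.

The spin factors form an open subset of $Y$, being the points where some $|(x_C,x_C)|^2$ is nonzero. At any one of them we can choose the $x_i$ with $g_2\neq0$, which proves continuity there. At a Hilbert space $C_0$ choose the $x_i$ to lift $(u_1,u_2,u_2,u_3,u_3)$ with $u_1,u_2,u_3$ orthonormal. Then $g_1(C_0)=g_2(C_0)=1/32$. Near $C_0$ each value of $\kappa^2$ equals that of $g/g_1$ or of $g/g_2$, and both tend to $\kappa(C_0)^2$.

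\emph{Step 2: extension of $\kappa$ to $X(E)$.} Let $J$ be the ideal with $X(J)=X(E)\setminus Y$. By Theorem~\ref{thm:BT}(a), $M=J^{**}$ is universally reversible. So $a_M\in M$ for every pentad $a$, and
\begin{equation}\label{eq:M}
(Qa)_M=Q^{**}(a_M)=a_M.
\end{equation}
Let $\mathcal N=\{b\in T:b_M=0\}$, let $N=\mathcal N\cap E$, and let $B=X(E)\setminus X(N)$. As $N\cap J=\{0\}$, the closed sets $Y$ and $B$ cover $X(E)$. By Lemma~\ref{lem:perm}(a), $Q(\mathcal N)\subseteq N$. For $C\in Y\cap B$, the ideal $p_C(\mathcal N)$ of $T^*(C)$ is therefore annihilated by $Q_C$. By \eqref{eq:M} it contains all the elements $(a-Qa)_C=2(w_C-Q_Cw_C)$. So $\kappa(C)=1$ by Lemma~\ref{lem:fibre}(b). Setting $\kappa=1$ on $B$ thus extends $\kappa$ continuously to $X(E)$.

\emph{Step 3: the reversible representation.} Put $\lambda=\max(2\kappa-1,0)$ and let $I,L$ be the corresponding ideals. Since $X(L)\subseteq Y$, $L$ is of Clifford type. Also $X(I)=\{\kappa>1/2\}$. For $C\in Y\cap X(I)$ take $\rho_C$ from Lemma~\ref{lem:fibre}(a), and define a TRO homomorphism on $T$ by
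\[
\rho(b)=b_M\oplus\bigoplus_{C\in Y\cap X(I)}\rho_C(b_C).
\]
It is injective on $I$, because each $C\in X(I)\setminus Y$ is contained in $M$.

Let $x_1,\dots,x_5\in I$. Then $Qa\in I$. The complement of $X(I)$ lies in $Y$, so $z\in I$ by \eqref{eq:z}. The continuous function $\mu=\max(\kappa,1/2)^{-1}-1$ vanishes on $B$, so $\mu z\in I\cap N$. Put $y=Qa+2\mu z\in I$. Then $y_M=a_M$ by \eqref{eq:M}. For $C\in Y\cap X(I)$ we have
\[
y_C=P_C(a_C)+2Q_C(w_C)/\kappa(C),
\]
so $\rho_C(y_C)=\rho_C(a_C)$ by \eqref{eq:w}. Hence $\rho(a)=\rho(y)\in\rho(I)$. By Lemma~\ref{lem:cohn}, $\rho(I)$ is reversible.

(d) $\Rightarrow$ (c) for separable $E$. Put $K=(I+L)\cap E_1$, with $E_1$ as in the proof of Proposition~\ref{prop:cliff}. Then $X(E/K)=X(E/(I+L))\cup X(E/E_1)$ contains no large factor, so $E/K$ is universally reversible. The hypotheses on $I$ and $L$ pass to ideals. Replace them by $I\cap K$ and $L\cap K$, so that $X(K)=X(I)\cup X(L)$ and $X(L)\subseteq Y(K)$. With $(x_n)$ dense in the unit ball of $I$, the function $g(C)=\sum_n2^{-n}\|(x_n)_C\|_2^2$ is continuous on $Y(K)$ and positive exactly on $Y(K)\cap X(I)$. Define $h$ in the same way from $L$. Put $\lambda=g/(g+h)$ on $Y(K)$ and $\lambda=1$ on $X(K)\setminus X(L)$. These closed sets cover $X(K)$, and the definitions agree where they meet. So $\lambda$ is continuous, with $\{\lambda>0\}=X(I)$ and $\{\lambda<1\}=X(L)$.
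\end{proof}

We end by showing that the conditions can fail, and that separability is needed for (d) to suffice.

\begin{example}\label{ex:one}
Let $s_1,\dots,s_4$ be anticommuting symmetries in $M_4$, let $V$ be the span of $1,s_1,\dots,s_4$, and let
\[
E=\{f\in C([0,1],M_4):f(0)\in V\}.
\]
Suppose $Q$ is a contractive projection of $T^*(E)$ onto $E$, and let $a\in T^*(E)$ be the pentad of the constant functions $s_1,\dots,s_4,1$. Since $M_4$ is universally reversible, its pentads do not depend on the representation. By Lemma~\ref{lem:perm}(a), the function $Qa$ therefore equals $2s_1s_2s_3s_4$ on $(0,1]$. It has the same value at $0$, but this matrix is not in $V$. So the unital \JCstar-algebra $E$ is not isometric to the range of any contractive projection on a \Cstar-algebra.
\end{example}

\begin{example}
Let $\Omega$ be a locally compact Hausdorff space that is not normal, with disjoint closed sets $\Omega_1,\Omega_2$ that no continuous function separates. Embed $A_4$ in a seven dimensional spin factor $V$. Let $E$ consist of all
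\[
(f,g,h)\in C_0(\Omega,A_4)\oplus C_0(\Omega_1\times[0,1],M_4)\oplus C_0(\Omega_2\times[0,1],V)
\]
with $g(\cdot,0)=f|_{\Omega_1}$ and $h(\cdot,0)=f|_{\Omega_2}$. Its Cartan factor representations are the point evaluations. The ideal $I=\{h=0\}$ is reversible, the ideal $L=\{g=0\}$ is of Clifford type, and $I+L=E$. So (d) holds. Suppose $E$ were complemented. The continuous function $\kappa$ of the proof above would equal $1$ on $\Omega_1\times(0,1]$ and $0$ on $\Omega_2\times(0,1]$. Its restriction to $\Omega$ would then separate $\Omega_1$ from $\Omega_2$, which is impossible.
\end{example}

\end{document}
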